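\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of the $H^p$-Corona theorem]
{A short proof of the $H^p$-Corona theorem on $C^2$ pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xing recently solved the $H^p$-Corona problem for $0<p\le2$ on every bounded
pseudoconvex domain with $C^2$ boundary. We give a short proof of this theorem,
with the same bound and the same uniformity in all parameters. We multiply a test
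form by the components of the unit normal, apply the Morrey--Kohn--H\"ormander
inequality to each product, and add. The indefinite part of the complex Hessian
of the boundary distance then cancels.
\bigskip

\noindent\textsc{Mathematics Subject Classification} (2020): 32A35, 32W05.

\smallskip

\noindent\textsc{Keywords}: Corona problem, Hardy spaces,
Morrey--Kohn--H\"ormander inequality.
\end{abstract}
\maketitle

\section{Introduction}

By Carleson's Corona theorem \cite{Carleson}, finitely many bounded holomorphic
functions on the disc generate the unit ideal of $H^\infty$ as soon as their joint
modulus has a positive lower bound. Wolff later derived this from a
$\dbar$-equation, which he solved by duality and Green's formula; see
\cite[Chapter~VIII]{Garnett}. In several variables the statement fails on certain
smoothly bounded pseudoconvex domains \cite{Sibony,FS}, so one looks for solutions
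in larger spaces.

Let $\Omega\Subset\C^n$, and let $g=(g_1,\dots,g_m)\in\mathcal O(\Omega)^m$ satisfy
\begin{equation}\label{eq:data}
 \delta\le|g|\le1,\qquad 0<\delta\le e^{-1},
\end{equation}
where $|g|$ is the Euclidean norm. The $H^p$-Corona problem is to write a given
$f\in H^p(\Omega)$ as $g\cdot h=\sum g_\mu h_\mu$ with $h\in H^p(\Omega)^m$.
Positive answers on the ball and on strongly pseudoconvex domains are due to Amar
\cite{Amar} and Andersson--Carlsson \cite{AC}. Andersson \cite{And1,And2} treated
smooth domains with a plurisubharmonic defining function. Chen and Xing
\cite{ChenXing} extended his $H^2$ theorem to delta-regular domains, and asked
whether pseudoconvexity and a $C^2$ boundary suffice. Xing answered this as follows.

\begin{theorem}[Xing \cite{Xing}]\label{th:main}
Let $\Omega\Subset\C^n$ be a pseudoconvex domain with $C^2$ boundary. There is a
constant $C_\Omega$, depending on $\Omega$ alone, with the following property.
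If $0<p\le2$, $f\in H^p(\Omega)$, and $g$ satisfies \eqref{eq:data}, then some
$h\in H^p(\Omega)^m$ satisfies
\[
 g\cdot h=f,\qquad
 \|h\|_{H^p}\le C_\Omega\,\delta^{-q-1}|\log\delta|\,\|f\|_{H^p},
 \qquad q=\min\{n,m-1\}.
\]
\end{theorem}

An example in \cite[Section~4]{Xing} shows that $p>2$ cannot be allowed.
Our purpose is to give a simpler proof of Theorem~\ref{th:main}.

The obstacle on a general domain is that pseudoconvexity gives no sign to the mixed
normal--tangential part of the complex Hessian of the boundary distance $d$.
In \cite[Lemma~3.1]{Xing} this part is integrated by parts. That produces third
derivatives of a $C^2$ function, which are handled by differentiating
$|\nabla d|^2=1$ twice in the sense of distributions and by mollifying.
We avoid this step. Let $\nu$ be the unit normal. We apply the basic
$\dbar$ estimate to the forms $\nu_l\omega$ in place of $\omega$, and sum over $l$.
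The product rule contributes the form $\sum\bar\nu_l\,\partial\nu_l$, and this is
exactly the unwanted mixed part. The two cancel pointwise, and no third derivative
occurs. In addition, we use a twisting factor which gives the estimate directly on
the shell $\{\eps<d<2\eps\}$. One application of Montel's theorem then replaces the
two weak limits and the Abel limit of \cite{Xing}.

The surrounding scheme is that of \cite{And1,ChenXing,Xing}: one solves $\dbar$ in
the kernel of $g$ with Skoda's weight \cite{Skoda}, and estimates the data by
Wolff's integration by parts. From \cite{Xing} we also take the splitting of the
Hessian in Lemma~\ref{lem:hessian} and the use of the weight $|f|^{p-2}$ for $p<2$;
see also \cite{And2}. Twisting factors whose concavity is concentrated in a thin
shell are familiar from the Ohsawa--Takegoshi theorem \cite{OT,Berndtsson}.
The closest precedent we know for the multipliers is Chen's work on weighted
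Bergman spaces \cite{Chen14}. There the test form is multiplied by a partition of
unity, and the errors are absorbed by Kohn's weight $M|z|^2$ \cite{Kohn}.
We have not seen the cancellation produced by the normal elsewhere.

Apart from standard facts about $d$ and about Hardy spaces, the only result we
quote is the classical Morrey--Kohn--H\"ormander inequality.

\section{Preliminaries}

We write $\partial_j=\partial/\partial z_j$ and
$\partial_{\bar j}=\partial/\partial\bar z_j$. Subscripts on the real functions
$d,\eta,\varphi$ denote these derivatives, and $|\partial g|^2=\sum_j|\partial_jg|^2$.
The symbol $C$ and the constants implicit in $\lesssim$ and $O(\cdot)$ depend only
on $\Omega$. Volume elements are omitted. We put
\[
 \gamma=|\log\delta|^{-1}\le1,\qquad K=\delta^{-q-1}|\log\delta|.
\]

\subsection{Hardy spaces}
For scalar or vector-valued holomorphic $h$, the quantity $\|h\|_{H^p}^p$ is the
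upper limit of the surface integrals of $|h|^p$ over the level sets $\{\rho=-t\}$
of a $C^2$ defining function, as $t\downarrow0$. It does not depend on $\rho$: when
finite, it is the integral of $|h|^p$ over $\partial\Omega$, taken with
nontangential boundary values \cite[Chapters~I--II]{Stein}. We use the level sets of
$d=\operatorname{dist}(\cdot,\partial\Omega)$, and set
\[
 \Omega_t=\{z\in\Omega:d(z)>t\},\qquad
 I_t(U)=\int_{\partial\Omega_t}U\,d\sigma,\qquad
 \|h\|_{H^p}^p=\limsup_{t\downarrow0}I_t(|h|^p).
\]

The function $d$ is $C^2$ in a collar of $\partial\Omega$, with bounded second
derivatives \cite[\S14.6]{GT}. A dilation of $\Omega$ widens the collar, shrinks
these derivatives, and leaves $\|h\|_{H^p}/\|f\|_{H^p}$ unchanged. We may therefore
assume that the collar contains $\{0<d<2\}$, and that on this set
\begin{equation}\label{eq:normalize}
 |\nabla d|=1,\qquad|\Delta d|\le1,\qquad|\mathcal L(X,X)|\le\tfrac12|X|^2,
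\end{equation}
where $\mathcal L(X,Y)=\sum d_{j\bar k}X_j\overline{Y_k}$ for $X,Y\in\C^n$.
Since $-\log d$ is plurisubharmonic by Oka's lemma,
\begin{equation}\label{eq:oka}
 \mathcal L(Y,Y)\le0\qquad\text{whenever }\textstyle\sum d_jY_j=0.
\end{equation}
In particular, $\Omega_t$ is pseudoconvex with $C^2$ boundary for $0<t\le1$.

\begin{lemma}\label{lem:green}
Let $U\ge0$ be $C^2$ and subharmonic near $\overline{\Omega_s}$, where $0<s\le1$.
Then $I_t(U)\le e^tI_s(U)$ for $s\le t\le1$. If $s\le\frac12$, then also
\[
 \int_{\Omega_s}(d-s)\,\Delta U\lesssim I_s(U).
\]
\end{lemma}

\begin{proof}
Apply the divergence theorem to $U\nabla d$ between two level sets, and to
$\nabla U$ on $\Omega_x$. This gives
\[
 \frac{\partial}{\partial x}I_x(U)=I_x(\nabla U\cdot\nabla d+U\Delta d)
 \le-\int_{\Omega_x}\Delta U+I_x(U).
\]
Multiplying by $e^{-x}$ and integrating, we get
\[
 e^{-t}I_t(U)+\int_s^te^{-x}\Bigl(\int_{\Omega_x}\Delta U\Bigr)dx\le e^{-s}I_s(U).
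\]
The first claim follows. For the second, take $t=1$, use Fubini's theorem, and note
that $d-s\lesssim\min\{d,1\}-s$ on $\Omega_s$.
\end{proof}

Taking $U=(|h|^2+\alpha)^{p/2}$ and letting $\alpha\downarrow0$, we find that
\begin{equation}\label{eq:means}
 I_t(|h|^p)\le e^tI_s(|h|^p),\qquad s\le t\le1,
\end{equation}
for $h$ holomorphic near $\overline{\Omega_s}$. In particular,
$I_t(|f|^p)\le e^t\|f\|_{H^p}^p$ for $f\in H^p(\Omega)$.

\subsection{A Carleson-type inequality}
The next estimate is of a standard kind; compare \cite[Lemma~2.2]{ChenXing}.

\begin{lemma}\label{lem:carleson}
If $0<p\le2$, $0\not\equiv f\in H^p(\Omega)$ and $0<\eps\le\frac12$, then
\[
 \int_{\Omega_\eps}(d-\eps)\Bigl(|f|^p+p^2|f|^{p-2}|\partial f|^2
 +\gamma\delta^2|f|^p\frac{|\partial g|^2}{|g|^4}\Bigr)\lesssim\|f\|_{H^p}^p.
\]
\end{lemma}

\begin{proof}
Let $F=(|f|^2+\alpha)^{1/2}$ with $\alpha>0$, and let
$W=|z|^2+\gamma\log(|g|^2+\delta^2)$. Then $|W|\lesssim1$, and
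\begin{gather*}
 \Delta F^p=pF^{p-4}(2\alpha+p|f|^2)|\partial f|^2\ge p^2F^{p-2}|\partial f|^2,\\
 \Delta W\ge4n+\frac{4\gamma\delta^2|\partial g|^2}{(|g|^2+\delta^2)^2}
 \ge1+\gamma\delta^2\frac{|\partial g|^2}{|g|^4}.
\end{gather*}
Also $\Delta(F^pe^W)\ge F^pe^W\Delta W$, because $\log F$ is subharmonic. Apply
Lemma~\ref{lem:green} to $U=F^p+F^pe^W$, let $\alpha\downarrow0$, and use Fatou's lemma.
\end{proof}

\subsection{Basic $\dbar$ estimates}
Let $\omega=\sum\omega_j\,d\bar z_j$ be a $(0,1)$-form with coefficients
$\omega_j\in\C^m$. For a scalar $(1,0)$-form $\theta=\sum\theta_j\,dz_j$ and a real
function $\varphi$, write
\[
 \theta\ip\omega=\sum_j\theta_j\omega_j,\qquad
 H_\varphi(\omega)=\sum_{j,k}\varphi_{j\bar k}\langle\omega_j,\omega_k\rangle,\qquad
 |\bar\nabla\omega|^2=\sum_{j,k}|\partial_{\bar k}\omega_j|^2.
\]
Let $D=\Omega_\eps$ with $0<\eps\le\frac12$, and let $\varphi\in C^2(\overline D)$ be
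real. Denote by $(\cdot,\cdot)_\varphi$ the inner product of $L^2(D,e^{-\varphi})$,
and by $\dbar^*_\varphi$ the adjoint of the maximal operator $\dbar$. The space
$\mathcal G=\Dom\dbar\cap\Dom\dbar^*_\varphi$ of $(0,1)$-forms does not depend on
$\varphi$, and it is stable under multiplication by $C^1(\overline D)$. On it,
$\dbar^*_\varphi\omega=-\sum(\partial_j-\varphi_j)\omega_j$.

\begin{lemma}[Morrey--Kohn--H\"ormander]\label{lem:MKH}
If $\omega\in\mathcal G$, then $\bar\nabla\omega\in L^2(D)$ and
\[
 \int_D\bigl(H_\varphi(\omega)+|\bar\nabla\omega|^2\bigr)e^{-\varphi}
 \le\int_D\bigl(|\dbar\omega|^2+|\dbar^*_\varphi\omega|^2\bigr)e^{-\varphi}.
\]
\end{lemma}

This is \cite[Propositions~2.1.1 and~2.1.2]{Hormander}, applied to each of the $m$
components. The inequality is proved there for forms in $\mathcal G$ of class
$C^1(\overline D)$, and these are shown to be dense in the graph norm. Applying the
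inequality to differences shows that $\bar\nabla\omega$ passes to the limit.

Let $0<\eta\in C^2(\overline D)$, and use Lemma~\ref{lem:MKH} with the weight
$\varphi-\log\eta$. The adjoint becomes
$\dbar^*_\varphi\omega-\eta^{-1}\partial\eta\ip\omega$, and the Hessian becomes
$H_\varphi(\omega)-\eta^{-1}H_\eta(\omega)+\eta^{-2}|\partial\eta\ip\omega|^2$.
Expanding the square gives the usual twisted inequality (cf.\ \cite{Chen13}):
\begin{multline}\label{eq:twisted}
 \int_D\bigl(\eta H_\varphi(\omega)-H_\eta(\omega)+\eta|\bar\nabla\omega|^2\bigr)e^{-\varphi}\\
 \le\int_D\bigl(\eta|\dbar\omega|^2+\eta|\dbar^*_\varphi\omega|^2
 -2\re\langle\dbar^*_\varphi\omega,\partial\eta\ip\omega\rangle\bigr)e^{-\varphi}.
\end{multline}

We next recall the setting for division, which goes back to Skoda and Ohsawa; see
\cite[Section~4]{ChenXing}. Consider the Hilbert spaces
\begin{align*}
 \mathcal H&=\{u\in L^2(D,e^{-\varphi})^m:g\cdot u=0\},\\
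 \mathcal Z&=\{\omega\in L^2_{(0,1)}(D,e^{-\varphi})^m:g\cdot\omega=0,\ \dbar\omega=0\},
\end{align*}
and the closed, densely defined operator $T=\dbar:\mathcal H\to\mathcal Z$.
For $\omega\in\mathcal Z$ define the scalar function
\[
 \beta=\sum_j\partial_jg\cdot\omega_j.
\]
At each point, $\bar g$ is orthogonal to the vectors annihilated by $g$. Hence, for
every scalar $c\in\Dom\dbar$,
\begin{equation}\label{eq:pair}
 \bigl\langle\dbar(c\,\bar g/|g|^2),\omega\bigr\rangle=c\,\bar\beta/|g|^2.
\end{equation}
Any $u\in\Dom\dbar$ is the sum of $(g\cdot u)\bar g/|g|^2$ and an element of
$\Dom T$. So for $\omega\in\Dom T^*$, formula \eqref{eq:pair} gives
$(\dbar u,\omega)_\varphi=(u,T^*\omega+\beta\bar g/|g|^2)_\varphi$. Thus
\begin{equation}\label{eq:adjoint}
 \Dom T^*\subset\mathcal G,\qquad
 \dbar^*_\varphi\omega=T^*\omega+\beta\,\bar g/|g|^2\quad(\omega\in\Dom T^*).
\end{equation}

\begin{lemma}[Skoda \cite{Skoda}]\label{lem:skoda}
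If $g\cdot\omega=0$, then $|\beta|^2/|g|^2\le q\,H_{\log|g|^2}(\omega)$.
\end{lemma}

\begin{proof}
After a unitary change of coordinates in $\C^m$, we have $g=(0,\dots,0,|g|)$ at the
given point. The last component of each $\omega_j$ then vanishes there. The matrix
$B_{\mu\kappa}=\sum_j(\partial_jg_\mu)\omega_{j,\kappa}$, $1\le\mu,\kappa\le m-1$,
has rank at most $q$. Its trace is $\beta$, and
$\sum|B_{\mu\kappa}|^2=|g|^2H_{\log|g|^2}(\omega)$. Now use
$|\operatorname{tr}B|^2\le(\operatorname{rank}B)\sum|B_{\mu\kappa}|^2$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

We first extend the unit normal to a unit vector on all of $\Omega$, using one extra
component. Take a smooth function $\tau$ with $\tau=0$ on $[0,1]$ and $\tau=\pi/2$ on
$[\frac32,\infty)$, and set
\[
 \nu_0=\sin\tau(d),\qquad\nu_j=2d_j\cos\tau(d)\quad(1\le j\le n),\qquad
 \theta=\sum_{l=0}^n\bar\nu_l\,\partial\nu_l.
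\]
Here $\nu=(1,0,\dots,0)$ where $d\ge\frac32$. Then $\nu\in C^1(\Omega)$, $|\nu|=1$ and
$|\nabla\nu|\lesssim1$. On complex tangent vectors near $\partial\Omega$, the form
$\theta$ is, up to normalization, D'Angelo's form; see \cite[Chapter~5]{Straube}.

Fix $0<\eps\le\frac12$, let $D=\Omega_\eps$, and define
\[
 \chi(t)=\int_0^t(1+e^{-s/\eps})(1-s)_+^2\,ds,\qquad
 \eta=\chi(d),\qquad\lambda=\eps e^{d/\eps}.
\]
The function $\chi$ is $C^2$ and is constant on $[1,\infty)$, so $\eta\in C^2(\Omega)$.
Since $\frac13\min\{t,1\}\le\chi(t)\le2t$,
\begin{equation}\label{eq:eta}
 d\lesssim\eta\le2\lambda.
\end{equation}

\begin{lemma}\label{lem:hessian}
At every point of $\Omega$ and for every $\omega$,
\[
 2\re\langle\theta\ip\omega,\partial\eta\ip\omega\rangle
 +\frac{|\partial\eta\ip\omega|^2}{4\lambda}\le-H_\eta(\omega).
\]
\end{lemma}

\begin{proof}
It suffices to treat $m=1$, so that $\omega$ is a vector in $\C^n$. Both sides vanish
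where $d\ge1$, so let $d<1$. Put $N=(4d_{\bar1},\dots,4d_{\bar n})$ and
$a=\partial d\ip\omega$. Then $|N|=2$ and $\sum d_kN_k=1$. Differentiating
$\sum d_kd_{\bar k}=\frac14$ gives
\[
 \theta_j=4\sum_kd_{\bar k}d_{kj}=-4\sum_kd_{j\bar k}d_k,
 \qquad\text{that is,}\qquad\theta\ip\omega=-\mathcal L(\omega,N).
\]
We apply \eqref{eq:oka} to $Y=\omega-aN$. Since $|\mathcal L(N,N)|\le2$ by
\eqref{eq:normalize}, this yields
\[
 -H_d(\omega)\ge2\re\langle\theta\ip\omega,a\rangle-2|a|^2.
\]
As $H_\eta(\omega)=\chi'H_d(\omega)+\chi''|a|^2$ and $\partial\eta\ip\omega=\chi'a$,
we obtain
\[
 -H_\eta(\omega)\ge2\re\langle\theta\ip\omega,\partial\eta\ip\omega\rangle
 +(-\chi''-2\chi')|a|^2.
\]
Finally,
\[
 -\chi''(d)=\frac{(1-d)^2}{\lambda}+2(1+e^{-d/\eps})(1-d)
 \ge\frac{\chi'(d)^2}{4\lambda}+2\chi'(d).\qedhere
\]
\end{proof}

The following proposition contains the cancellation.

\begin{proposition}\label{prop:basic}
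There is a constant $M>0$, depending only on $\Omega$, such that for every real
$\varphi\in C^2(\overline D)$ and every $\omega\in\Dom T^*$,
\[
 \int_D\eta\Bigl(H_\varphi(\omega)-\frac{|\beta|^2}{|g|^2}-M|\omega|^2
 +\frac12|\bar\nabla\omega|^2\Bigr)e^{-\varphi}
 \le8\int_D\lambda|T^*\omega|^2e^{-\varphi}.
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:twisted} to $\nu_0\omega,\dots,\nu_n\omega\in\mathcal G$ and add the
$n+1$ inequalities. Since $|\nu|=1$, the Hessian terms add up to
$\eta H_\varphi(\omega)-H_\eta(\omega)$. By \eqref{eq:adjoint},
\[
 \dbar^*_\varphi(\nu_l\omega)
 =\bigl(\nu_lT^*\omega-\partial\nu_l\ip\omega\bigr)+\nu_l\beta\,\bar g/|g|^2.
\]
The last summand is orthogonal to the expression in parentheses and to
$\partial\eta\ip\omega$, since $g$ annihilates both. The cross terms therefore add up to
\begin{align*}
 -2\re\sum_l\bigl\langle\dbar^*_\varphi(\nu_l\omega),\nu_l\,\partial\eta\ip\omega\bigr\rangle
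 &=-2\re\langle T^*\omega,\partial\eta\ip\omega\rangle
   +2\re\langle\theta\ip\omega,\partial\eta\ip\omega\rangle\\
 &\le4\lambda|T^*\omega|^2-H_\eta(\omega),
\end{align*}
by the Cauchy--Schwarz inequality and Lemma~\ref{lem:hessian}. Thus $H_\eta(\omega)$
cancels from the two sides. The remaining terms all carry the factor $\eta$. Because
$\dbar\omega=0$ and $|\nabla\nu|\lesssim1$, they satisfy
\begin{gather*}
 \sum_l|\bar\nabla(\nu_l\omega)|^2\ge\tfrac12|\bar\nabla\omega|^2-C|\omega|^2,\qquad
 \sum_l|\dbar(\nu_l\omega)|^2\le C|\omega|^2,\\
 \sum_l|\dbar^*_\varphi(\nu_l\omega)|^2\le\frac{|\beta|^2}{|g|^2}+2|T^*\omega|^2+C|\omega|^2.
\end{gather*}
Take $M=3C$ and use $2\eta\le4\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $f\not\equiv0$. For a number $0<\alpha\le\eps$ to be fixed in Step~2, put
\[
 F=(|f|^2+\alpha)^{1/2},\qquad
 \varphi=M|z|^2+(q+\gamma)\log|g|^2+(2-p)\log F.
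\]
Since $\log F$ is plurisubharmonic and $q\le n$, Lemma~\ref{lem:skoda} gives
$H_\varphi(\omega)\ge M|\omega|^2+(1+\gamma/n)|\beta|^2/|g|^2$.
Proposition~\ref{prop:basic} and \eqref{eq:eta} then show that
\begin{equation}\label{eq:apriori}
 \int_Dd\,\Bigl(\gamma\frac{|\beta|^2}{|g|^2}+|\bar\nabla\omega|^2\Bigr)e^{-\varphi}
 \lesssim\int_D\lambda|T^*\omega|^2e^{-\varphi},\qquad\omega\in\Dom T^*.
\end{equation}
We shall solve $Tu=v$ for $v=\dbar(f\bar g/|g|^2)\in\mathcal Z$.

\smallskip
\emph{Step 1: Wolff's integration by parts.}
Let $\omega\in\Dom T^*$. By \eqref{eq:pair},
\[
 (v,\omega)_\varphi=\int_DG\bar\beta,\qquad G=f|g|^{-2}e^{-\varphi}.
\]
The functions $\zeta_j=2(d-\eps)\bar\nu_j$, $1\le j\le n$, are Lipschitz on
$\overline D$ and vanish on $\partial D$. Moreover
$\sum\partial_j\zeta_j=1+O(d-\eps)$. Indeed, the sum equals $1+(d-\eps)\Delta d$ where
$d<1$, and elsewhere it is bounded while $d-\eps\ge\frac12$. Since $\partial_jg$ is
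holomorphic, $|\partial\bar\beta|\le|\partial g||\bar\nabla\omega|\in L^2(D)$. We may
therefore integrate by parts:
\begin{align*}
 |(v,\omega)_\varphi|
 &=\Bigl|\int_D\Bigl(1-\sum_j\partial_j\zeta_j\Bigr)G\bar\beta
   -\int_D\sum_j\zeta_j\,\partial_j(G\bar\beta)\Bigr|\\
 &\lesssim\int_D(d-\eps)\Bigl((|G|+|\partial G|)|\beta|
   +|G||\partial g||\bar\nabla\omega|\Bigr).
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{eq:apriori} and $\gamma\le1$,
\begin{equation}\label{eq:dual}
 |(v,\omega)_\varphi|^2\lesssim E\int_D\lambda|T^*\omega|^2e^{-\varphi},
\end{equation}
where
\[
 E=\frac1\gamma\int_D(d-\eps)
 \Bigl(|G|^2+|\partial G|^2+|G|^2\frac{|\partial g|^2}{|g|^2}\Bigr)|g|^2e^{\varphi}.
\]

\smallskip
\emph{Step 2: the size of $E$.}
Put $b=e^{-M|z|^2}|g|^{-2(q+1+\gamma)}$. Then $G=bfF^{p-2}$ and
$|g|^2e^\varphi=F^{2-p}/b$. As $\delta^{-2\gamma}=e^2$, we have
\[
 b\le e^2\delta^{-2q}|g|^{-2},\qquad
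 |\partial b|\lesssim b\,(1+|\partial g|/|g|),\qquad|f|^2F^{p-2}\le|f|^p.
\]
Consequently
\[
 E\lesssim\frac{\delta^{-2q-2}}{\gamma}\int_D(d-\eps)
 \Bigl(|f|^p+F^{2-p}|\partial(fF^{p-2})|^2+\delta^2|f|^p\frac{|\partial g|^2}{|g|^4}\Bigr).
\]
The middle term is
\[
 F^{2-p}|\partial(fF^{p-2})|^2
 =\Bigl(\frac{\alpha+p|f|^2/2}{\alpha+|f|^2}\Bigr)^2F^{p-2}|\partial f|^2.
\]
Off the zeros of $f$ it is at most $|f|^{p-2}|\partial f|^2$, and it tends to
$\frac14p^2|f|^{p-2}|\partial f|^2$ as $\alpha\downarrow0$. By
Lemma~\ref{lem:carleson} and dominated convergence, we can fix $\alpha\in(0,\eps]$ so
small that
\begin{equation}\label{eq:E}
 E\lesssim\gamma^{-2}\delta^{-2q-2}\|f\|_{H^p}^p=K^2\|f\|_{H^p}^p.
\end{equation}

\smallskip
\emph{Step 3: a solution on $\Omega_\eps$.}
By \eqref{eq:dual}, the functional $\sqrt\lambda\,T^*\omega\mapsto(\omega,v)_\varphi$ is
well defined on a subspace of $\mathcal H$, with squared norm $\lesssim E$. Represent it
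by $w\in\mathcal H$ with $(w,w)_\varphi\lesssim E$, and put $u=\sqrt\lambda\,w\in\mathcal H$.
Then $(u,T^*\omega)_\varphi=(v,\omega)_\varphi$ for all $\omega\in\Dom T^*$, so $Tu=v$. By
\eqref{eq:E},
\[
 \int_D\lambda^{-1}|u|^2e^{-\varphi}\lesssim K^2\|f\|_{H^p}^p.
\]
The function $h_\eps=f\bar g/|g|^2-u$ is holomorphic on $\Omega_\eps$. It satisfies
$g\cdot h_\eps=f$ and $|h_\eps|^2=|f|^2/|g|^2+|u|^2$. Introduce the shell average
\[
 A_\eps(U)=\frac1\eps\int_{\{\eps<d<2\eps\}}U=\frac1\eps\int_\eps^{2\eps}I_s(U)\,ds.
\]
On the shell, $\lambda\le e^2\eps$ and $F^{p-2}\lesssim e^{-\varphi}$. Also
$A_\eps(|f|^p)\le e^{2\eps}\|f\|_{H^p}^p$ by \eqref{eq:means}, and $\delta^{-1}\le K$.
Hence there is a constant $C_\Omega$, depending only on $\Omega$, such that
\[
 A_\eps\bigl(|h_\eps|^2F^{p-2}\bigr)\le C_\Omega^2K^2\|f\|_{H^p}^p.
\]

\smallskip
\emph{Step 4: the limit.}
From $F^p\le|f|^p+\eps^{p/2}$ we get $A_\eps(F^p)\le\|f\|_{H^p}^p+o(1)$ as
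$\eps\downarrow0$. By H\"older's inequality,
\[
 A_\eps(|h_\eps|^p)\le A_\eps\bigl(|h_\eps|^2F^{p-2}\bigr)^{p/2}A_\eps(F^p)^{1-p/2}
 \le(C_\Omega K)^p\|f\|_{H^p}^p+o(1).
\]
Averaging \eqref{eq:means} over $s\in(\eps,2\eps)$ now gives
\begin{equation}\label{eq:final}
 I_t(|h_\eps|^p)\le e^t\bigl((C_\Omega K)^p\|f\|_{H^p}^p+o(1)\bigr),
 \qquad2\eps\le t\le1,
\end{equation}
with $o(1)$ independent of $t$. Fix $0<t\le\frac12$. By \eqref{eq:final} and the submean
inequality for $|h_\eps|^p$, the functions $h_\eps$ with small $\eps$ are uniformly
bounded on $\partial\Omega_t$, and hence on $\Omega_t$. By Montel's theorem, along some
sequence $\eps\downarrow0$ they converge locally uniformly to a function
$h\in\mathcal O(\Omega)^m$. Then $g\cdot h=f$, and \eqref{eq:final} yields
$I_t(|h|^p)\le e^t(C_\Omega K)^p\|f\|_{H^p}^p$. Letting $t\downarrow0$, we conclude that
$\|h\|_{H^p}\le C_\Omega K\|f\|_{H^p}$.
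\end{proof}

\section*{Declaration of AI assistance}
This note, including its proofs, was produced by an AI system (Claude, Anthropic).

\begin{thebibliography}{99}

\bibitem{Amar} E. Amar, \emph{On the corona problem}, J. Geom. Anal. \textbf{1} (1991), 291--305.

\bibitem{And1} M. Andersson, \emph{The $H^2$ corona problem and $\dbar_b$ in weakly
pseudoconvex domains}, Trans. Amer. Math. Soc. \textbf{342} (1994), 241--255.

\bibitem{And2} M. Andersson, \emph{On the $H^p$ corona problem}, Bull. Sci. Math.
\textbf{118} (1994), 287--306.

\bibitem{AC} M. Andersson and H. Carlsson, \emph{Wolff type estimates and the $H^p$ corona
problem in strictly pseudoconvex domains}, Ark. Mat. \textbf{32} (1994), 255--276.

\bibitem{Berndtsson} B. Berndtsson, \emph{The extension theorem of Ohsawa--Takegoshi and the
theorem of Donnelly--Fefferman}, Ann. Inst. Fourier \textbf{46} (1996), 1083--1094.

\bibitem{Carleson} L. Carleson, \emph{Interpolations by bounded analytic functions and the
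corona problem}, Ann. of Math. \textbf{76} (1962), 547--559.

\bibitem{Chen13} B.-Y. Chen, \emph{The Morrey--Kohn--H\"ormander formula implies the twisted
Morrey--Kohn--H\"ormander formula}, arXiv:1310.3816.

\bibitem{Chen14} B.-Y. Chen, \emph{Weighted Bergman spaces and the $\dbar$-equation},
Trans. Amer. Math. Soc. \textbf{366} (2014), 4127--4150.

\bibitem{ChenXing} B.-Y. Chen and X. Xing, \emph{The $H^2$-Corona problem on delta-regular
domains}, arXiv:2206.04455.

\bibitem{FS} J. E. Forn{\ae}ss and N. Sibony, \emph{Smooth pseudoconvex domains in $\C^2$ for
which the corona theorem and $L^p$ estimates for $\dbar$ fail}, in: Complex Analysis and
Geometry, Plenum, 1993, 209--222.

\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

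\bibitem{Hormander} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Kohn} J. J. Kohn, \emph{Global regularity for $\dbar$ on weakly pseudo-convex
manifolds}, Trans. Amer. Math. Soc. \textbf{181} (1973), 273--292.

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic
functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{Sibony} N. Sibony, \emph{Probl\`eme de la couronne pour des domaines pseudoconvexes
\`a bord lisse}, Ann. of Math. \textbf{126} (1987), 675--682.

\bibitem{Skoda} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux
d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{5} (1972), 545--579.

\bibitem{Stein} E. M. Stein, \emph{Boundary Behavior of Holomorphic Functions of Several
Complex Variables}, Princeton University Press, 1972.

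\bibitem{Straube} E. J. Straube, \emph{Lectures on the $L^2$-Sobolev Theory of the
$\dbar$-Neumann Problem}, European Mathematical Society, 2010.

\bibitem{Xing} X. Xing, \emph{The $H^p$-Corona theorem on bounded pseudoconvex domains with
$C^2$ boundary}, arXiv:2611.30323.

\end{thebibliography}
\end{document}
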